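# Sample Average Approximation and the Price of Instance Optimality in Stochastic Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close one decision rule can come to the local minimax regret at every instance of a stochastic program, in finite samples and in any dimension. Consider a program with $N$ decisions, such as a linear program over a polytope with $N$ vertices. The benchmark is the minimax regret on a Kullback–Leibler (KL) ball of radius $\rho\ge(\log N)/n$, among rules that know the center of the ball. Sample average approximation (SAA) does not know the center. We show that it matches the benchmark up to the factor
$$\Lambda=\log\Big(2+\frac{\log N}{\log(2+n\rho)}\Big),$$
constant multiples of the sample size and radius, and an explicit remainder. No smoothness, convexity, margin, or uniqueness condition is needed. The factor is sharp: for some polytopes, every rule that does not know the center loses a factor of order $\Lambda$. Thus the price of instance optimality is of order $\log\log N$ on the smallest neighborhoods where it is finite, and it is bounded exactly when $n\rho$ is at least a power of $N$. We also show that nearly isometric feasible sets can have local minimax regrets of different orders.

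**MSC2020 subject classifications:** Primary 62C20, 90C15; secondary 60G15, 68Q32.

## 1. Introduction

Sample average approximation, also called empirical risk minimization, is the default method for an optimization problem whose objective is an unknown expectation. Its instance-dependent upper bounds are well understood. Much less is known about whether another method could do substantially better near the instance at hand.

Yang and Yuan (2026) studied this question for linear objectives. They compared SAA with the minimax regret on a KL ball of radius $M^2/(2n)$ and showed that local geometry determines the attainable rate. Their analysis fixes the dimension, the feasible set, and $M$ as $n\to\infty$. They leave growing dimension and nonlinear objectives open.

We treat both. The problem is
$$\max_{a\in\{1,\dots,N\}}\ \mathbb E_Q f_a(x),\tag{1.1}$$
where the $f_a$ are arbitrary bounded functions and $Q$ is observed through an i.i.d. sample. We also treat linear objectives with Gaussian data. The benchmark rule knows a reference law $P$ with $D_{\rm KL}(Q\|P)\le\rho$. We ask what a rule must lose by not knowing $P$, and whether SAA loses more than that.

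In the worst case over programs, the loss is of order $\Lambda$, and SAA loses no more. The upper bound holds for every program and every reference law. The lower bound holds for every rule. The loss arises because a rule that knows $P$ can locate a perturbation by its energy even when it cannot estimate its direction.

### 1.1 Main contributions

**Instance optimality in every dimension.** Theorem 3.2 bounds the maximal regret of SAA on a KL ball by $\Lambda$ times the local minimax regret, plus a remainder. The constants are universal, and $\Lambda\lesssim\log(2+\log N)$. Corollaries cover subexponential objectives, curved feasible sets, and VC classes.

**Localized complexity as a lower bound.** Theorem 3.1 shows that the localized Gaussian complexity behind the usual upper bounds for SAA is also a lower bound for all rules, up to $\Lambda$. The neighborhood needs a KL budget $n\rho$ of only $\log N$. The standard Gaussian-prior argument needs a budget of the order of the dimension, which can be as large as $N$.

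**The exact order of the price.** Theorem 4.1 shows that no rule ignorant of $P$ improves on the order $\Lambda$. Proposition 4.2 shows that no finite factor is possible when $n\rho$ is a small multiple of $\log N$.

**Limits of metric geometry.** Theorem 4.3 gives two decision sets whose pairwise distances nearly agree but whose local minimax regrets differ by an unbounded factor. Gaussian width, metric entropy, and majorizing measures therefore cannot characterize the benchmark up to constants.

### 1.2 Relation to existing literature

**Local minimax stochastic optimization.** The closest work is Yang and Yuan (2026). We use their two local experiments and their representation of Bayes regret as a Jensen gap. Duchi and Ruan (2021) give asymptotic local bounds for convex programs. Cai and Low (2015) and Zhu et al. (2016) develop finite-sample two-point benchmarks, which are mainly effective in one dimension. Jiang and Pananjady (2026) obtain finite-sample instance optimality, up to logarithms, for smooth strongly convex problems. Xiao et al. (2021) show that no batch bandit algorithm is instance-optimal. Their benchmark is different: the best regret at a single instance among minimax algorithms.

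**Lower bounds from complexity measures.** Localized complexities give upper bounds for SAA (Bartlett, Bousquet and Mendelson, 2005; Koltchinskii, 2006). Lecué and Mendelson (2010) prove lower bounds for SAA itself. Liang, Rakhlin and Sridharan (2015) prove an offset lower bound for squared loss in the worst case over distributions. For an unrestricted Gaussian mean, Gaussian width is the minimax complexity of estimation (Depersin and Lecué, 2022) and of regret (Yang and Yuan, 2026, Proposition 2.1). Our bounds apply to all rules near each fixed distribution.

**Sources of the techniques.** Bounding conditional means by information follows Russo and Zou (2020) and Xu and Raginsky (2017). Zadik (2026) and Khribch and Chérief-Abdellatif (2026) relate Gaussian suprema to Bayes risks across noise levels. Our recursion instead reuses each posterior mean as the next prior, at one noise level. We also use the following known devices:

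- the smooth-maximum replacement method of Chernozhukov, Chetverikov and Kato (2013);
- the skewing construction of Azzalini (1985);
- random codebooks as in Wyner (1975);
- split-sample estimation of quadratic functionals (Bickel and Ritov, 1988);
- the second-moment method (Ingster and Suslina, 2003).

Trees whose branching grows doubly exponentially come from Talagrand (1987).

### 1.3 Organization

Section 2 defines the benchmarks. Section 3 gives the guarantee for SAA, and Section 4 shows that it is sharp. Section 5 discusses what remains open. All proofs are in the Supplement.

## 2. Local Benchmarks in Arbitrary Dimension

### 2.1 Problem setup

Let $N\ge2$ and write $Qf=\mathbb E_Qf(x)$. The regret of decision $a$ is
$$R_Q(a)=\max_{a'}Qf_{a'}-Qf_a.$$
A rule is a possibly randomized map from the sample to the decisions. With $m$ observations and empirical law $\hat Q_m$, SAA is any measurable maximizer $\hat a_m$ of $\hat Q_mf_a$.

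Linear optimization over a polytope with vertices $w_1,\dots,w_N$ is the case $f_a(x)=w_a^\top x$. Other points of the polytope correspond to randomized decisions.

The symbols $c,C$ denote positive universal constants, and $c_K,C_K$ depend only on $K$. The norm $|\cdot|$ is Euclidean or Hilbertian.

### 2.2 Two local experiments

In the **KL experiment**, $|f_a|\le B$, the law $P$ is arbitrary, and
$$\mathcal Q_\rho(P)=\{Q:D_{\rm KL}(Q\|P)\le\rho\}.$$
Here we put $\sigma=2B$.

In the **Gaussian experiment**, $f_a(x)=w_a^\top x$ and $P=\mathcal N(\mu,\Sigma)$ with $\Sigma\succ0$. The set $\mathcal Q_\rho(P)$ consists of the laws $\mathcal N(\mu+\Sigma^{1/2}u,\Sigma)$ with $|u|^2\le2\rho$. Here we put $\sigma=\max_{a,a'}|\Sigma^{1/2}(w_a-w_{a'})|$, and $B=0$ in all bounds.

In either experiment, define
$$\mathcal R_n(P,\rho)=\inf_{\hat a}\sup_{Q\in\mathcal Q_\rho(P)}\mathbb E_{Q^n}R_Q(\hat a),\qquad
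W_m(P,\rho)=\sup_{Q\in\mathcal Q_\rho(P)}\mathbb E_{Q^m}R_Q(\hat a_m).$$
The rule in the infimum may depend on $P$. The radius $M$ of Yang and Yuan corresponds to $n\rho=M^2/2$.

### 2.3 Localized Gaussian complexity

Let $(Z_a)$ be a centered Gaussian vector with the covariance of $(f_a(x))$ under $Q$. Define
$$J_Q(t)=\mathbb E\max_a\{tZ_a-R_Q(a)\},\qquad t\ge0.$$
This function is convex and nondecreasing, with $J_Q(0)=0$.

**Proposition 2.1 (Regret of SAA).** *In both experiments,*
$$\mathbb E_{Q^m}R_Q(\hat a_m)\le J_Q(10/\sqrt m)+\frac{80B\log N}{m}.$$
*If $\hat a_m$ maximizes the empirical objective only up to a random error $e_m$, the bound increases by $2\mathbb Ee_m$.*

Bounds of this type are familiar. The difficulty lies in the converse.

## 3. Instance Optimality of SAA

For $D\ge2$, put
$$\Lambda(N,D)=\log\Big(2+\frac{\log N}{\log D}\Big),\qquad
r_n(D)=\frac{\sigma e^{-n\rho}}{\sqrt n}+\frac{B(D+\log N)}{n}.$$
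We write $\Lambda=\Lambda(N,2+n\rho)$.

### 3.1 A lower bound for all rules

**Theorem 3.1 (Localized complexity bounds the local minimax regret).** *In both experiments, suppose that $n\rho\ge\log N$ and $2\le D\le2+n\rho$. Then every $Q\in\mathcal Q_\rho(P)$ satisfies*
$$J_Q\Big(\frac1{20\sqrt n}\Big)\le C\,\Lambda(N,D)\,\mathcal R_n(P,5\rho)+C\,r_n(D).$$

### 3.2 The guarantee for SAA

Combining Theorem 3.1 with Proposition 2.1 gives the first main result.

**Theorem 3.2 (Instance optimality of SAA).** *In both experiments, suppose that $n\rho\ge\log N$, $2\le D\le2+n\rho$, and $m\ge Cn$. Then, for every $P$,*
$$W_m(P,\rho)\le C\,\Lambda(N,D)\,\mathcal R_n(P,5\rho)+C\,r_n(D).\tag{3.1}$$

In the Gaussian experiment, take $D=2+n\rho$. The factor is then $\Lambda$, and the remainder is exponentially small in $n\rho$. Some remainder is needed, because the benchmark is zero when one decision is optimal on the whole ball.

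In the KL experiment with $\rho\le1$, the choice $D=2+\min\{n\rho,n^{1/4}\}$ gives a factor of order $\Lambda$. The choice $D=2$ and $n\rho\ge\log(nN)$ gives
$$W_m(P,\rho)\le C\log(2+\log N)\,\mathcal R_n(P,5\rho)+\frac{CB\log N}{n}.$$

### 3.3 Unbounded objectives and infinite decision sets

**Corollary 3.3 (Subexponential objectives).** *In the KL experiment, replace boundedness by $\mathbb E_P\exp(|f_a|/B)\le2$ for all $a$. Then (3.1) holds with $B\log(2Nn)$ in place of $B$ in $r_n(D)$ and $\sigma$, and with an additional term $C\Lambda(N,D)B\rho$.*

For fixed $N$ and $n\rho$, the additional term has order $1/n$. This is the order of the rare-event cost that Yang and Yuan found under Laplace tails.

**Corollary 3.4 (VC classes and curved feasible sets).** *In the KL experiment, let the objectives form a suitably measurable class of one of the following kinds:*

1. *a $\{0,1\}$-valued class of VC dimension $V\ge1$, with $B=1$;*
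2. *a class bounded by $B$ whose span has dimension $V\ge1$.*

*If $n\ge2$, $n\rho\ge CV\log n$, and $m\ge Cn$, then*
$$W_m(P,\rho)\le C\log(2+V\log n)\,\mathcal R_n(P,5\rho)+\frac{CBV\log n}{n}.$$

The first case covers agnostic classification, with the benchmark taken over randomized rules that select from the class. The second covers linear optimization over any compact convex subset of $\mathbb R^V$ with bounded data.

## 4. The Price of Instance Optimality

### 4.1 A matching lower bound

The next result allows any constant slack $K$ in the sample size and radius.

**Theorem 4.1 (No rule improves on $\Lambda$).** *Fix $K\ge1$. Suppose that $n\ge3$, $n\rho\ge\log N$, and $\Lambda\ge C_K$. In the KL experiment, suppose also that $\rho\le1$ and $n\ge(\log N)^3$. In each experiment there are a linear program with at most $N$ vertices and a finite family of reference laws $\{P_\omega\}$ such that*
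$$\max_\omega\mathcal R_n(P_\omega,K\rho)\le\frac{C_K}{\sqrt n},\tag{4.1}$$
*whereas every rule $\hat a$ based on $m\le Kn$ observations satisfies*
$$\max_\omega\mathbb E_{P_\omega^m}R_{P_\omega}(\hat a)\ge\frac{c_K\Lambda}{\sqrt n}.\tag{4.2}$$
*For these programs, the choices of $D$ in Section 3.2 that give a factor of order $\Lambda$ also give $r_n(D)\le C/\sqrt n$.*

The lower bound covers penalized, truncated, and distributionally robust versions of SAA, provided they are not tuned to the reference law.

A decision in this example is a path through a tree with about $\Lambda$ levels. Without knowledge of the center, each level costs order $n^{-1/2}$. With that knowledge, a rule can test each node for a perturbation. A detected perturbation identifies its node, and hence all the choices above it. Only the last perturbed level remains difficult.

### 4.2 The smallest useful radius

**Proposition 4.2.** *Fix $K\ge1$ and suppose that $n\rho\le(\log N)/(16K^2)$. In the Gaussian experiment on the simplex in $\mathbb R^N$, there are laws $P_1,\dots,P_N$ with identity covariance and $\mathcal R_n(P_a,K\rho)=0$ for all $a$. Yet every rule based on at most $Kn$ observations has expected regret at least $\frac1{10}\sqrt{\log N/(Kn)}$ at one of them.*

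**Table 1.** Order of the optimal worst-case factor for rules that do not know $P$.

| KL budget $n\rho$ | Optimal factor | Attained by SAA |
|---|---|---|
| At most $c_K\log N$ | Infinite | Not applicable |
| From $\log N$ to $\exp\{(\log N)^\gamma\}$, for fixed $0<\gamma<1$ | $\log\log N$ | Yes |
| $N^{1/\ell}\ge\log N$ | $\log(2+\ell)$ | Yes |
| At least a fixed power of $N$ | Constant | Yes |

### 4.3 Limits of metric geometry

**Theorem 4.3 (Nearly isometric programs of different difficulty).** *Suppose that $n\ge3$, $n\rho\ge\log N$, $\Lambda\ge C$, and $0<\delta\le1$. There are two decision sets $\{w_v\}$ and $\{w_v'\}$, with a common index set of size at most $N$, such that*
$$|w_v-w_{\bar v}|\le|w'_v-w'_{\bar v}|\le(1+\delta)|w_v-w_{\bar v}|\qquad\text{for all }v,\bar v.$$
*In the Gaussian experiment centered at $P=\mathcal N(0,I)$, their local minimax regrets satisfy*
$$\sqrt n\,\mathcal R_n(P,\rho)\le C,\qquad
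\sqrt n\,\mathcal R_n'(P,\rho)\ge\frac{c\,\delta\Lambda}{\log\Lambda}-2.$$

All decisions are tied at this center, so the localized complexity there is proportional to the Gaussian width. By the Sudakov–Fernique inequality, the two widths agree within $1+\delta$. No functional that is stable under small relative changes of distances can therefore characterize the benchmark.

## 5. Discussion

The factor $\Lambda$ is the cost of not knowing the reference distribution. In the worst case over programs, SAA pays this cost and nothing more, up to the constants and remainder in (3.1).

The sharpness statement concerns the worst program with $N$ decisions. For a particular program, the factor may be smaller. We have not optimized the constant multiple of the sample size, which is large in our proof, and we do not claim that Corollary 3.4 is sharp.

A constant-factor formula for the benchmark of each individual program remains open. By Theorem 4.3, such a formula must use more than approximate distances. We also do not know whether the factor $\log\Lambda$ in that theorem can be removed.

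---

# Supplement

**Proof roadmap.** Section A bounds the regret of SAA. Section B proves Theorem 3.1 by starting from a prior of squared norm $8\log N$ that captures the complexity. Replacing a prior by its posterior mean halves the squared norm and loses only a constant multiple of the minimax regret. After $O(\Lambda(N,D))$ steps, a low-dimensional Gaussian prior accounts for what remains. Section C proves the corollaries, and Section D constructs the examples.

**Common notation.** Put $\kappa=n\rho$ and $\zeta(u)=e^u-1-u$. Then
$$\zeta(u)\ge e^{-1}\min\{|u|,u^2\}\ \text{ for all }u,\qquad \zeta(u)\le u^2\ \text{ for }|u|\le1.\tag{S.1}$$
We use the entropy inequality $\mathbb E_{\pi'}g\le D_{\rm KL}(\pi'\|\pi)+\log\mathbb E_\pi e^g$. Applied to a linear function, it gives
$$\mathbb E_\pi e^{\langle y,X\rangle}\le Ae^{|y|^2/2}\ \text{ for all }y
\quad\Longrightarrow\quad
|\mathbb E_{\pi'}X|^2\le2D_{\rm KL}(\pi'\|\pi)+2\log A.\tag{S.2}$$

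In Sections A and B, fix $Q$ and a decision $a_*$ that is optimal under $Q$. Put $\tilde f_a=f_a-f_{a_*}$ and $\Delta_a=R_Q(a)$. Replacing $Z_a$ by $Z_a-Z_{a_*}$ does not change $J_Q$.

## A. Proof of Proposition 2.1

Since $\hat Q_m\tilde f_{\hat a_m}\ge-e_m$, we have $\Delta_{\hat a_m}\le(\hat Q_m-Q)\tilde f_{\hat a_m}+e_m$. Hence
$$\Delta_{\hat a_m}\le\max_a\{2(\hat Q_m-Q)\tilde f_a-\Delta_a\}+2e_m.$$
In the Gaussian experiment, the maximum has mean $J_Q(2/\sqrt m)$, and the proof is complete.

In the KL experiment, let $\xi_i=(2(\tilde f_a(x_i)-Q\tilde f_a)/m)_a$. Its coordinates are bounded by $8B/m$. Let $\gamma_i$ be independent centered Gaussian vectors with the same covariance. Set
$$\beta=\frac m{80B},\qquad\Psi(z)=\beta^{-1}\log\sum_ae^{\beta z_a}.$$
Fix $z$ and let $q_a\propto e^{\beta z_a}$ be probability weights. For a centered random vector $X$, put $u_a=\beta(X_a-\sum_{a'}q_{a'}X_{a'})$. Then
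$$\beta\{\mathbb E\Psi(z+X)-\Psi(z)\}=\mathbb E\log\Big(1+\sum_aq_a\zeta(u_a)\Big).\tag{A.1}$$

For $X=\xi_i$, we have $|u_a|\le1/5$. With $\tau_a^2=\mathbb Eu_a^2$, (S.1) bounds (A.1) above by $\sum_aq_a\tau_a^2$.

For $X=5\gamma_i$, we have $u_a\sim\mathcal N(0,25\tau_a^2)$ with $5\tau_a\le1$. By (S.1), $\log(1+\zeta(u))\ge u^2/4$ on $[-1,1]$. A standard normal $Z$ satisfies $\mathbb E[Z^21\{|Z|\le1\}]>0.19$. By concavity of the logarithm, (A.1) is therefore at least
$$\sum_aq_a\,\mathbb E\log(1+\zeta(u_a))\ge\frac{25\cdot0.19}4\sum_aq_a\tau_a^2\ge\sum_aq_a\tau_a^2.$$

Replacing the $\xi_i$ by $5\gamma_i$ one at a time gives
$$\mathbb E\Psi\Big(\sum_i\xi_i-\Delta\Big)\le\mathbb E\Psi\Big(5\sum_i\gamma_i-\Delta\Big).$$
Since $\max_az_a\le\Psi(z)\le\max_az_a+(\log N)/\beta$, the result follows. ∎

## B. Proof of Theorem 3.1

### B.1 A local family of distributions

**Lemma B.1.** *Let $Q\in\mathcal Q_\rho(P)$. There are a Hilbert space $H$, vectors $g_a\in H$, and laws $(Q_h)_{h\in H}$ with $Q_0=Q$ such that:*

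1. *$|g_a|\le\sigma$ and $\langle g_a,g_{a'}\rangle=c_0\operatorname{Cov}_Q(\tilde f_a,\tilde f_{a'})$, where $c_0\in\{1,1/\pi\}$;*
2. *$|Q_h\tilde f_a-\langle g_a,h\rangle+\Delta_a|\le B|h|^2$;*
3. *$D_{\rm KL}(Q_h\|Q_{h'})\le|h-h'|^2/2$ and $1+\chi^2(Q_h\|Q)\le e^{|h|^2}$;*
4. *$Q_h\in\mathcal Q_{5\rho}(P)$ whenever $|h|^2\le\rho$.*

*Proof.* In the Gaussian experiment, let $Q_h$ be the shift of $Q$ by $\Sigma^{1/2}h$, and let $g_a=\Sigma^{1/2}(w_a-w_{a_*})$. All four claims are immediate.

In the KL experiment, let $H$ be the space of antisymmetric functions in $L_2(Q\otimes Q)$. Put
$$g_a(x,x')=\frac{\tilde f_a(x)-\tilde f_a(x')}{\sqrt{2\pi}}.$$
Then $\|g_a\|_\infty\le2B$, and claim 1 holds with $c_0=1/\pi$.

Draw $x,x'\sim Q$ and $z\sim\mathcal N(0,1)$ independently. Output $x$ if $h(x,x')+z>0$, and output $x'$ otherwise. Let $Q_h$ be the law of the output. We call $(x,x',h(x,x')+z)$ the *enlarged observation*. With $\Phi$ the standard normal distribution function, antisymmetry gives
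$$r(x):=\frac{dQ_h}{dQ}(x)=2\int\Phi(h(x,x'))\,Q(dx')\in[0,2],$$
$$Q_hf-Qf=\mathbb E\big[(\Phi(h)-\tfrac12)(f(x)-f(x'))\big].$$
Claim 2 follows from $|\Phi(u)-\frac12-u/\sqrt{2\pi}|\le u^2/8$. The KL bound in claim 3 follows by data processing from the enlarged observation. Jensen's inequality gives $Q(r-1)^2\le2|h|^2/\pi$, which proves the $\chi^2$ bound.

For claim 4, put $u=\log(dQ/dP)$. Then
$$D_{\rm KL}(Q_h\|P)=D_{\rm KL}(Q_h\|Q)+D_{\rm KL}(Q\|P)+Q[(r-1)u].$$
Since $|r-1|\le1$, (S.1) gives
$$|(r-1)u|\le\tfrac12(r-1)^2+\min\{|u|,u^2\}\le\tfrac12(r-1)^2+e\,\zeta(-u).$$
Also $Q\zeta(-u)\le D_{\rm KL}(Q\|P)$, because $Qe^{-u}\le1$. The total is at most $(\frac12+1+\frac1\pi+e)\rho<5\rho$. ∎

Let $\mathcal R$ be the minimax regret over $\{Q_h:|h|^2\le\rho\}$ with $n$ observations. By claim 4, $\mathcal R\le\mathcal R_n(P,5\rho)$. Define
$$F(h)=\max_a\{\langle g_a,h\rangle-\Delta_a\},\qquad\ell(h,a)=F(h)-\langle g_a,h\rangle+\Delta_a.$$
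The function $F$ is convex, and $0\le F(h)\le\sigma|h|$.

The next lemma adapts the Jensen-gap identity of Yang and Yuan (2026, Lemma 3.1).

**Lemma B.2.** *Let $h$ be a square-integrable random vector in a finite-dimensional subspace of $H$. Let $Y$ consist of $n$ observations from $Q_h$, ordinary or enlarged. Then*
$$\min_{\hat a}\mathbb E\ell(h,\hat a(Y))=\mathbb EF(h)-\mathbb EF(\mathbb E[h\mid Y])
\le\mathcal R+2B\,\mathbb E|h|^2+3\sigma\,\mathbb E\big[|h|1\{|h|^2>\rho\}\big].$$

*Proof.* The equality follows by minimizing conditionally on $Y$. Let $A=\{|h|^2\le\rho\}$. By claim 2 of Lemma B.1,
$$\min_{\hat a}\mathbb E[\ell(h,\hat a)1_A]\le\mathcal R+2B\,\mathbb E|h|^2.$$
This minimum is attained by a rule that maximizes $\langle g_a,\bar h\rangle-\Delta_a$ at $\bar h=\mathbb E[h\mid Y,A]$. Since $|\bar h|\le\sqrt\rho$ and $F\ge0$, that rule has $\Delta_{\hat a}\le\sigma\sqrt\rho$. Its loss on $A^c$ is therefore at most $3\sigma|h|$. ∎

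From now on, put
$$s=\frac1{10\sqrt n},\qquad b=\frac Bn,\qquad\varphi(x)=F(sx).$$
Note that $|sx|^2\le\rho$ if and only if $|x|^2\le100\kappa$. Let $G$ be standard Gaussian on $H_0=\operatorname{span}\{g_a\}$. By claim 1 of Lemma B.1,
$$J_Q\big(1/(20\sqrt n)\big)\le\mathbb E\varphi(G).\tag{B.1}$$

**Lemma B.3.** *If $1\le k\le100\kappa$ and $|x|^2\le k$, then $\varphi(x)\le Ck(\mathcal R+bk)$. If also $k\le25\kappa$, every $a$ attaining the maximum in $\varphi(x)$ satisfies $s|g_a|\le C\sqrt k(\mathcal R+bk)$.*

*Proof.* Suppose that $|z|\le1$ and $|y\pm z|^2\le k$. By Pinsker's inequality, the $n$-sample laws at $s(y\pm z)$ are within total variation $1/10$. For every decision, the sum of the two losses $\ell$ is at least $\varphi(y+z)+\varphi(y-z)-2\varphi(y)$. Lemma B.2 with the uniform two-point prior gives
$$\varphi(y+z)+\varphi(y-z)-2\varphi(y)\le4(\mathcal R+2bk).$$

Take $z=x/\lceil\sqrt k\rceil$. The case $y=0$ bounds $\varphi(z)$, because $\varphi\ge0=\varphi(0)$. Summing second differences along $0,z,2z,\dots,x$ proves the first claim.

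For the second claim, assume $g_a\ne0$. Use $s|g_a|\sqrt k\le\varphi(x+\sqrt k\,g_a/|g_a|)$ and apply the first claim with $4k$. ∎

### B.2 Halving the squared norm of the prior

Let $\mathcal S_k$ be the class of random vectors $X\in H_0$ with $|X|^2\le k$ that can be written, on some probability space, as
$$X=\mathbb E[\iota G\mid X],\qquad\iota\in\{0,1\}\text{ random}.$$
Put $\Gamma(k)=\sup_{X\in\mathcal S_k}\mathbb E\varphi(X)$, which is nondecreasing in $k$.

We use two properties of this class. First, Jensen's inequality gives
$$\mathbb Ee^{\langle y,X\rangle}\le1+e^{|y|^2/2}\le2e^{|y|^2/2}.\tag{B.2}$$
Second, if $X=\mathbb E[\iota G\mid\mathcal F]$ and $A\in\mathcal F$, then $X1_A=\mathbb E[\iota1_AG\mid\mathcal F]$. Thus $X1_A\in\mathcal S_k$ whenever $|X|^2\le k$ on $A$.

**Lemma B.4.** $\mathbb E\varphi(G)\le\Gamma(8\log N)+C(\mathcal R+b)+s\sigma e^{-\kappa}$.

*Proof.* Let $U$ attain the maximum in $\varphi(G)$. Put $p_a=\mathbb P(U=a)$ and $x_a=\mathbb E[G\mid U=a]$. Then $\mathbb E\varphi(G)\le\sum_ap_a\varphi(x_a)$, and (S.2) gives $|x_a|^2\le2\log(1/p_a)$. Split the sum into three groups.

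- The terms with $p_a\ge N^{-4}$ sum to at most $\Gamma(8\log N)$, by the second property above.
- If $e^{-4\kappa}\le p_a<N^{-4}$, Lemma B.3 gives $p_a\varphi(x_a)\le C\sqrt{p_a}(\mathcal R+b)$. These terms sum to at most $C(\mathcal R+b)$.
- If $p_a<e^{-4\kappa}$, then $p_a\varphi(x_a)\le s\sigma p_a|x_a|\le s\sigma\sqrt{p_a}$. These terms sum to at most $s\sigma Ne^{-2\kappa}\le s\sigma e^{-\kappa}$. ∎

**Lemma B.5.** *For $1\le k\le8\kappa$, we have $\Gamma(k)\le\Gamma(k/2)+C(\mathcal R+bk)$.*

*Proof.* Let $X\in\mathcal S_k$ have law $\pi$. Given $(X,G,\iota)$, draw $Y\sim Q_{sX}^n$. Put $X'=\mathbb E[X\mid Y]=\mathbb E[\iota G\mid Y]$, so that $|X'|^2\le k$. Lemma B.2 gives
$$\mathbb E\varphi(X)\le\mathbb E\varphi(X')+\mathcal R+2bk.\tag{B.3}$$

Let $L_x=dQ_{sx}^n/dQ^n$ and $\bar L=\int L_x\,\pi(dx)$. By claim 3 of Lemma B.1,
$$\mathbb E_{Q^n}L_x^2\le e^{k/100}\qquad\text{for }|x|^2\le k.\tag{B.4}$$
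The divergence of the posterior from $\pi$ is $\mathsf K=\mathbb E[\log(L_X(Y)/\bar L(Y))\mid Y]$. Jensen's inequality and Cauchy–Schwarz give
$$\mathbb Ee^{\mathsf K/2}\le\mathbb E\sqrt{\frac{L_X(Y)}{\bar L(Y)}}
\le\sqrt{\mathbb EL_X(Y)}\,\sqrt{\mathbb E[1/\bar L(Y)]}\le e^{k/200}.$$

By (S.2) and (B.2), $|X'|^2\le2\mathsf K+2\log2$. Markov's inequality now yields $\mathbb P(|X'|^2>k/2)\le2e^{-k/10}$. The vector $X'1\{|X'|^2\le k/2\}$ belongs to $\mathcal S_{k/2}$. Lemma B.3 therefore gives
$$\mathbb E\varphi(X')\le\Gamma(k/2)+Cke^{-k/10}(\mathcal R+bk).$$
Combine this with (B.3). ∎

### B.3 The last scale

Let $G_S$ denote the projection of $G$ onto a subspace $S\subset H_0$.

**Lemma B.6.** *For $1\le k\le8\kappa$ and $p=\lceil e^k\rceil$,*
$$\Gamma(k)\le\sup_{\dim S\le p}\mathbb E\varphi(G_S)+C(\mathcal R+bk).$$

*Proof.* Use $X,Y,X'$ from the preceding proof. Let $\alpha(y)$ attain the maximum in $\varphi(\mathbb E[X\mid Y=y])$. Put
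$$T(y)=\big(s\langle g_{\alpha(y)},G\rangle-\Delta_{\alpha(y)}\big)_+.$$
Then
$$\mathbb E\varphi(X')=\mathbb E\big[s\iota\langle g_{\alpha(Y)},G\rangle-\Delta_{\alpha(Y)}\big]\le\mathbb ET(Y).$$

Draw $Y_0,\dots,Y_p$ independently from $Q^n$, independently of everything else. Let $T^*=\max_{1\le i\le p}T(Y_i)$ and $S=\operatorname{span}\{g_{\alpha(Y_i)}:1\le i\le p\}$. Then $T^*\le\varphi(G_S)$, and $S$ is independent of $G$.

By exchangeability, $\mathbb P(T(Y_0)>T^*)\le1/(p+1)$. A change of measure, Hölder's inequality with exponents $(2,4,4)$, and (B.4) give
$$\mathbb E\big[T(Y)1\{T(Y)>T^*\}\big]=\mathbb E\big[L_X(Y_0)T(Y_0)1\{T(Y_0)>T^*\}\big]
\le e^{k/200}\,\|T(Y_0)\|_4\,e^{-k/4}.$$
Since $Y_0$ is independent of $G$, Lemma B.3 gives $\|T(Y_0)\|_4\le C\sqrt k(\mathcal R+bk)$. Hence $\mathbb ET(Y)\le\mathbb ET^*+C(\mathcal R+bk)$. Apply (B.3). ∎

**Lemma B.7.** *If $\dim S=p\le10\kappa$, then $\mathbb E\varphi(G_S)\le C(\mathcal R+bp^{3/2}+s\sigma e^{-\kappa})$.*

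*Proof.* Assume $p\ge1$. Let $\psi=(\psi_1,\dots,\psi_p)$ be an orthonormal basis of $S$, and let $\vartheta\sim\mathcal N(0,I_p)$.

In the Gaussian experiment, use the prior $h=s\vartheta^\top\psi$. The posterior mean of $\vartheta$ has law $\mathcal N(0,V)$ with $V=I_p/101$.

In the KL experiment, regard $\psi(x,x')$ as a vector in $\mathbb R^p$. Put
$$\psi'=\psi\,1\{|\psi|^2\le n/p\},\qquad h=s\vartheta^\top\psi'.$$
The discarded set is symmetric, so $h\in H$. That set has probability at most $p^2/n$. Since $\|g_a\|_\infty\le2B$, Cauchy–Schwarz gives
$$\mathbb E\big|F(h)-\varphi(\vartheta^\top\psi)\big|\le2Bs\,\mathbb E|\vartheta|\,\frac p{\sqrt n}\le bp^{3/2}.\tag{B.5}$$
The enlarged observations form a Gaussian linear regression in $\vartheta$, with Gram matrix
$$A=s^2\sum_{i=1}^n\psi'(x_i,x_i')\psi'(x_i,x_i')^\top.$$
We have $\mathbb EA\preceq I_p/100$ and $\mathbb E\|A-\mathbb EA\|_F^2\le s^4n\cdot(n/p)\cdot p=10^{-4}$. Hence $A\preceq I_p/4$ with probability at least $3/4$. Given the design, the posterior mean of $\vartheta$ has law $\mathcal N(0,V)$ with $V=A(I_p+A)^{-1}$.

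In both experiments, $V\preceq I_p$ always, and $V\preceq I_p/4$ with probability at least $3/4$. The map $\vartheta\mapsto F(h)$ is convex and vanishes at zero. If $V\preceq t^2I_p$ with $0\le t\le1$, its mean under $\mathcal N(0,V)$ is therefore at most $t\,\mathbb EF(h)$. Thus
$$\mathbb EF(\mathbb E[h\mid Y])\le\Big(\frac34\cdot\frac12+\frac14\Big)\mathbb EF(h)=\frac58\,\mathbb EF(h).$$

Finally, $|h|\le s|\vartheta|$ and
$$\mathbb E\big[|\vartheta|1\{|\vartheta|^2>100\kappa\}\big]\le Ce^{-100\kappa/8}\,\mathbb Ee^{|\vartheta|^2/4}=Ce^{-100\kappa/8}2^{p/2}\le Ce^{-\kappa}.$$
Lemma B.2 gives $\frac38\mathbb EF(h)\le\mathcal R+2bp+Cs\sigma e^{-\kappa}$. In the KL experiment, add (B.5). ∎

### B.4 Completion of the proof

Put $k_*=1+\frac12\log D$ and $p=\lceil e^{k_*}\rceil\le4\sqrt D$. Since $\kappa\ge\log2$ and $D\le2+\kappa$, we have $k_*\le8\kappa$ and $p\le10\kappa$.

Start from Lemma B.4 and apply Lemma B.5 until the argument of $\Gamma$ is at most $k_*$. This takes at most $C\Lambda(N,D)$ steps. The terms $bk$ form a geometric series with sum at most $16b\log N$. Lemmas B.6 and B.7 bound $\Gamma(k_*)$. We obtain
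$$\mathbb E\varphi(G)\le C\Lambda(N,D)\,\mathcal R+Cb(D+\log N)+Cs\sigma e^{-\kappa}.\tag{B.6}$$
Together with (B.1), this proves Theorem 3.1. Theorem 3.2 follows from Proposition 2.1 for $m\ge40000\,n$. ∎

## C. Proofs of the Corollaries

### C.1 Proof of Corollary 3.3

Let $\bar B=B\log(2Nn)$ and $\delta(x)=(\max_a|f_a(x)|-\bar B)_+$. Then $Pe^{\delta/B}\le1+1/n$. The entropy inequality gives
$$Q\delta\le B(5\rho+1/n)\le7B\rho\qquad\text{for all }Q\in\mathcal Q_{5\rho}(P).$$
Clip every objective to $[-\bar B,\bar B]$. This changes every regret, and hence the benchmark, by at most $14B\rho$. The original SAA decision maximizes the clipped empirical objective up to $e_m=2\hat Q_m\delta$. Apply Proposition 2.1 and Theorem 3.1 to the clipped program. ∎

### C.2 Proof of Corollary 3.4

Fix $Q\in\mathcal Q_\rho(P)$. We claim that there are a subclass $\mathcal F_0$ with $\log|\mathcal F_0|\le CV\log n$ and a map $\Pi$ into $\mathcal F_0$ such that
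$$\sup_fQ|f-\Pi f|\le\frac Bn,\qquad\mathbb E\sup_f\hat Q_m|f-\Pi f|\le\frac{CBV\log n}n.$$

In the second case, take a supremum-norm net of radius $B/n$. It has at most $(3n)^V$ elements.

In the first case, Haussler (1995) gives an $L_1(Q)$ net of radius $1/n$ with at most $e(V+1)(2en)^V$ elements. The class of functions $|f-f'|$ has growth function at most $(2m+1)^{2V}$ on $2m$ points. The relative deviation inequality (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1) shows that, with probability at least $1-4e^{-z}$, all pairs satisfy
$$\hat Q_m|f-f'|\le2Q|f-f'|+\frac{4\{2V\log(2m+1)+z\}}m.$$
Integrating over $z$ proves the claim.

Let $\hat f$ be the SAA decision. Then $\Pi\hat f$ is an approximate empirical maximizer on $\mathcal F_0$, with expected error at most $CBV(\log n)/n$. The regret of $\hat f$ in the full class exceeds that of $\Pi\hat f$ in $\mathcal F_0$ by at most $2B/n$.

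Since $Q_h\le2Q$, the quantity $\mathcal R$ of Section B for $\mathcal F_0$ is at most $\mathcal R_n(P,5\rho)+2B/n$. Apply Proposition 2.1, (B.1), and (B.6) to $\mathcal F_0$ with $D=2$. ∎

## D. Proofs for the Price of Instance Optimality

### D.1 Two elementary bounds

**Lemma D.1.** *Let a label $v$ be uniform on a finite set $\mathcal V$, and let the data have law $\mathbb P_v$. If $1+\chi^2(\mathbb P_v\|\mathbb P_0)\le A$ for all $v$, every randomized guess of $v$ is correct with probability at most $\sqrt{A/|\mathcal V|}$.*

*Proof.* Cauchy–Schwarz gives $\mathbb P_v(\hat v=v)\le\sqrt{A\,\mathbb P_0(\hat v=v)}$. Average over $v$ and use concavity. ∎

**Lemma D.2.** *Assume the conditions of Theorem 4.1. Let $P=\mathcal N(\mu,I_d)$ in the Gaussian experiment. In the KL experiment, let $P$ be the product law on $\{-1,1\}^d$ with mean $\mu$. For $Q\in\mathcal Q_{K\rho}(P)$ with mean $\mu_Q$, put*
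$$t=\sqrt n(\mu_Q-\mu),\qquad\xi=\sqrt n(\bar x-\mu_Q),$$
*where $\bar x$ averages $\lfloor n/3\rfloor$ observations. Then $|t|^2\le2K\kappa$. Moreover, some $\nu\ge1$ depending only on $K$ satisfies*
$$\mathbb P\big(|\langle y,\xi\rangle|>\nu|y|\sqrt z\big)\le2e^{-z}\tag{D.1}$$
*whenever $y$ has at most $2\log N$ nonzero coordinates and $0<z\le4\log N$.*

*Proof.* The Gaussian case is immediate, and needs only $n\ge3$. On the cube, Hoeffding's lemma and (S.2) bound $|t|^2$.

For $|y|=1$, Hoeffding's lemma also gives $P\exp(\langle y,x-\mu\rangle^2/4)\le\sqrt2$. The entropy inequality and $\rho\le1$ yield $\operatorname{Var}_Q\langle y,x\rangle\le8K$. In addition, $|\langle y,x-\mu_Q\rangle|\le2\sqrt{2\log N}$. Bernstein's inequality gives, with probability at least $1-2e^{-z}$,
$$|\langle y,\xi\rangle|\le C\sqrt{Kz}+Cz\sqrt{(\log N)/n}.$$
The second term is at most $C\sqrt z$, because $n\ge(\log N)^2$. ∎

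### D.2 The tree program

Fix $\eta\in(0,1]$ and set
$$\lambda=\big\lceil1200\,\nu^4\eta^{-4}\big\rceil,\qquad
k_0=\big\lceil10+\log\{K(2+\kappa)^2\eta^{-2}\}\big\rceil,\qquad k_j=k_0\lambda^j.$$
Let $L$ be the largest integer with $k_L\le\log N$. In both applications below, $L\ge1$. Note that $L\le\log N\le\kappa$.

By greedy selection and Hoeffding's inequality, there are codes $\mathcal V_j\subset\{-1,1\}^{k_j}$ with
$$|\mathcal V_j|\ge e^{k_j/8},\qquad\langle z,z'\rangle\le k_j/2\quad\text{for distinct }z,z'\in\mathcal V_j.$$

The nodes of depth $j$ are the sequences in $\mathcal V_1\times\dots\times\mathcal V_j$, for $0\le j\le L$. There are at most $2\cdot2^{4k_j/3}\le e^{k_j}$ nodes of depth at most $j$. Each node $u$ of depth $j-1<L$ owns a separate block of $k_j$ coordinates. We write $x_u$ for that block of a vector $x$.

The decisions are the leaves $v=(v_1,\dots,v_L)$, of which there are at most $N$. For each $j$, the vector $w_v$ equals $v_j/k_j$ on the block of $(v_1,\dots,v_{j-1})$. It is zero elsewhere. Thus
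$$\|w_v\|_1=L,\qquad|w_v|^2\le2/k_1\le1,$$
and $w_v$ has at most $2\log N$ nonzero coordinates.

A *labeling* $\omega$ assigns a codeword $\omega_u\in\mathcal V_j$ to each node $u$ of depth $j-1$. It thereby marks one child of each internal node. For $0\le\theta\le1$, let $P_\omega$ be the law of Lemma D.2 with mean $\mu_\omega=\theta\omega/\sqrt n$.

For a node $u$, follow marked children from $u$ to a leaf $v$. Let $y_u$ be the part of $w_v$ on the blocks of $u$ and its descendants. If $u$ has depth $j<L$, then $|y_u|^2\le2/k_{j+1}$. For a leaf, $y_u=0$. The vectors $y_u$ at a given depth have disjoint supports.

### D.3 A rule that knows the center

**Lemma D.3.** *Suppose that either $\theta=8\eta$, or $\theta=0$ and $\eta\le1/L$. Then $\mathcal R_n(P_\omega,K\rho)\le C_K/\sqrt n$ for every $\omega$.*

*Proof.* Take three disjoint subsamples of size $\lfloor n/3\rfloor$ and write
$$Y^{(i)}=\sqrt n(\bar x^{(i)}-\mu_\omega)=t+\xi^{(i)},\qquad i=1,2,3.$$

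*The rule.* Flag the root. Also flag a node $u$ of depth $j-1$ if
$$\langle Y_u^{(1)},Y_u^{(2)}\rangle\ge\eta^2k_j/2,
\quad\text{or}\quad|\langle y_{u'},Y^{(1)}\rangle|\ge3\eta/4\ \text{ for some child }u'.$$
A leaf is a *candidate* if it passes through a flagged node, moves to any child, and follows marked children thereafter. Output the candidate that maximizes $w_v^\top\bar x^{(3)}$.

*Step 1: the flags are accurate.* Call a node $u$ of depth $j-1$ *$\eta$-active* if $|t_u|^2\ge\eta^2k_j$, or if $|\langle y_{u'},t\rangle|\ge\eta$ for some child $u'$.

Apply (D.1) with $z=4k_j$ to a $\frac12$-net of the unit sphere of the block, of size at most $5^{k_j}$. This gives $|\xi_u^{(1)}|\le4\nu\sqrt{k_j}$ except with probability $2e^{-2k_j}$. Next,
$$\langle Y_u^{(1)},Y_u^{(2)}\rangle-|t_u|^2=\langle t_u,\xi_u^{(1)}\rangle+\langle Y_u^{(1)},\xi_u^{(2)}\rangle.$$
Apply (D.1) with $z=2k_{j-1}$ to both terms, conditioning on the first subsample for the second term. Except with probability $6e^{-2k_{j-1}}$,
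$$\big|\langle Y_u^{(1)},Y_u^{(2)}\rangle-|t_u|^2\big|
\le\nu\sqrt{2k_j/\lambda}\,\big(2|t_u|+4\nu\sqrt{k_j}\big)
\le\tfrac14\max\{|t_u|^2,\eta^2k_j\}.$$
The last inequality uses the choice of $\lambda$. For a node $u'$ of depth $j$, (D.1) with $z=2k_j$ gives
$$|\langle y_{u'},\xi^{(1)}\rangle|\le2\nu/\sqrt\lambda\le\eta/4$$
except with probability $2e^{-2k_j}$.

By a union bound, all these inequalities hold except with probability $Ce^{-k_0}$. On that event, every $\eta$-active node is flagged, and every flagged node other than the root is $(\eta/2)$-active.

Both $\sum_u|t_u|^2$ and, at each depth, $\sum_{u'}\langle y_{u'},t\rangle^2$ are at most $|t|^2$. The number of flagged nodes is therefore at most
$$1+8L|t|^2/\eta^2\le1+16K\kappa^2/\eta^2\le e^{k_0}.$$

*Step 2: some candidate is nearly optimal.* Work on the event of Step 1. Put
$$V(v)=\sqrt n\,w_v^\top\mu_Q=\theta\langle w_v,\omega\rangle+\langle w_v,t\rangle,$$
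and let $v$ maximize $V$.

First let $\theta=8\eta$. If $v$ always follows marked children, it is a candidate. Otherwise, let $u$ be the last node at which it takes an unmarked child $u'$. Let $j-1$ be the depth of $u$, and let $u''$ be its marked child. Compare $v$ with the leaf that follows marked children from $u$. Optimality of $v$ gives
$$0\le-\frac\theta2+\frac{2|t_u|}{\sqrt{k_j}}+|\langle y_{u'},t\rangle|+|\langle y_{u''},t\rangle|.$$
If $u$ were not $\eta$-active, the right side would be less than $-\theta/2+4\eta=0$. So $u$ is flagged, and $v$ is a candidate.

Now let $\theta=0$ and $\eta\le1/L$. Let $u$ be the last flagged node on the path to $v$, and let $u'$ be the next node. No internal node on the path from $u'$ onward is $\eta$-active. Their blocks contribute at most $L\eta$ to $V(v)$, and $|\langle y_{u'},t\rangle|\le2\eta$. The candidate through $u'$ is therefore within $(L+2)\eta\le3$ of optimal.

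*Step 3: the candidates are compared accurately.* Condition on the first two subsamples. Consider a candidate through a flagged node $u$ of depth $j-1$ and its child $u'$. Split its vector into levels $1,\dots,j-1$ and levels $j,\dots,L$.

The first part is determined by $u$. It has squared norm at most $2/k_1$ and takes at most $e^{k_0}$ values. Apply (D.1) to it with $z=2k_0$.

The second part is determined by $u'$. It has squared norm at most $2/k_j$ and takes at most $e^{k_j}$ values. Apply (D.1) to it with $z=2k_j$.

Except with probability $Ce^{-k_0}$, every candidate then satisfies $|\langle w_v,\xi^{(3)}\rangle|\le4\nu$. The regret is at most $(8\nu+3)/\sqrt n$ on the intersection of the good events.

On the exceptional events, use $|V(v)|\le L+|t|\le\kappa+\sqrt{2K\kappa}$. By the choice of $k_0$, these events contribute at most $C/\sqrt n$. ∎

### D.4 Proof of Theorem 4.1

Take $\theta=1/(8\sqrt K)$ and $\eta=\theta/8$. Then $\lambda$ depends only on $K$, and
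$$\log(2+\kappa)\le k_0\le C_K\log(2+\kappa).$$
Hence $c_K\Lambda\le L\le\Lambda$ when $\Lambda\ge C_K$. Lemma D.3 proves (4.1).

For (4.2), draw the codewords $\omega_u$ independently and uniformly. Under $P_\omega$, the optimal leaf follows marked children. Every unmarked step costs at least $\theta/(2\sqrt n)$.

Fix a node $u$ of depth $j-1$. The other blocks are independent of $\omega_u$ and of the observations in block $u$. Relative to the corresponding law with mean zero, those observations have
$$1+\chi^2\le e^{m\theta^2k_j/n}\le e^{k_j/64}$$
in both experiments. Regard the $j$th codeword of the output as a guess of $\omega_u$. By Lemma D.1, it is correct with probability at most $e^{-k_j/20}$.

A union bound over the nodes of depth $j-1$ shows that step $j$ is marked with probability at most $e^{k_{j-1}-k_j/20}\le1/2$. The Bayes regret is therefore at least $\theta L/(4\sqrt n)$, which proves (4.2).

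It remains to bound the remainder. In the Gaussian experiment, $\sigma\le2$. In the KL experiment, take $B=L\le\Lambda$ and $D=2+\min\{\kappa,n^{1/4}\}$. The assumptions $\rho\le1$, $\kappa\ge\log N$, and $n\ge(\log N)^3$ give $\Lambda(N,D)\le C\Lambda$ and $r_n(D)\le C/\sqrt n$. ∎

### D.5 Proof of Proposition 4.2

Let $P_a=\mathcal N(\tau e_a,I_N)$ with $\tau^2=(\log N)/(4Kn)$. A shift within $\mathcal Q_{K\rho}(P_a)$ changes any difference of two coordinates by at most $2\sqrt{K\rho}\le\tau$. Decision $a$ therefore remains optimal, and the benchmark is zero.

Under a uniform prior on $a$, Lemma D.1 bounds the probability of selecting $a$ by $N^{-3/8}\le2^{-3/8}$. The Bayes regret is at least $(1-2^{-3/8})\tau\ge\tau/5$. ∎

### D.6 Proof of Theorem 4.3

Use the tree with $K=1$, $\theta=0$, and $\eta=1/\Lambda$. Then $\lambda\asymp\Lambda^4$ and $k_0\asymp\log(2+\kappa)$. For $\Lambda\ge C$, it follows that
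$$c\Lambda/\log\Lambda\le L\le\Lambda.$$
Lemma D.3 gives the upper bound for $\{w_v\}$.

Add one new coordinate vector $e_u$ for each node $u$, and define
$$w_v'=w_v+\frac\delta2\sum_{j=1}^L\frac{e_{(v_1,\dots,v_j)}}{\sqrt{k_j}}.$$
If $v$ and $\bar v$ first differ at level $j$, then $|w_v-w_{\bar v}|^2\ge1/k_j$. The new coordinates add at most $\delta^2/k_j$ to the squared distance. This proves the comparison of distances.

Draw a uniform leaf $v$, and let the mean be $T/\sqrt n$, where
$$T=\frac18\sum_{j=1}^L\sqrt{k_j}\,e_{(v_1,\dots,v_j)}.$$
We have $|T|^2\le2\kappa$, so this prior is supported on $\mathcal Q_\rho(P)$. Also $\langle w_v',T\rangle=\delta L/16$. The sufficient statistic $Y=\sqrt n\,\bar x$ has law $\mathcal N(T,I)$.

Let $T'$ be an independent copy of $T$, and put $K_j=k_1+\dots+k_j$. If the two leaves share exactly $j$ initial codewords, then $\langle T,T'\rangle=K_j/64$. This event has probability at most $e^{-K_j/8}$. Hence
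$$\mathbb Ee^{2\langle T,T'\rangle}\le\sum_{j=0}^Le^{K_j/32-K_j/8}\le2.$$

Let $Y_0\sim\mathcal N(0,I)$, and let $\mathbb E_T$ integrate over $T$ only. Bayes' formula and Cauchy–Schwarz give
$$\mathbb E\big|\mathbb E[T\mid Y]\big|
=\mathbb E\Big|\mathbb E_T\big[Te^{\langle T,Y_0\rangle-|T|^2/2}\big]\Big|
\le\Big(\mathbb E\big[\langle T,T'\rangle e^{\langle T,T'\rangle}\big]\Big)^{1/2}\le\sqrt2.$$
Since $|w_v'|\le1$, every rule has expected value at most $\sqrt{2/n}$. The optimal value is at least $\delta L/(16\sqrt n)$. Therefore $\sqrt n\,\mathcal R_n'(P,\rho)\ge\delta L/16-2$. ∎
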